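\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Harmonic morphisms and Goursat's theorem\\ on fine domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finely harmonic morphism from a fine domain in $\C$ to
$\C$ is either finely holomorphic or finely antiholomorphic. This settles a
problem going back to Fuglede's work of 1976. It is enough to assume that the
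function and its square are finely harmonic. We also prove Goursat's theorem
for the fine topology: a function with a fine complex derivative at every
point is finely holomorphic, with no continuity assumption on the derivative.
\end{abstract}

\section{Introduction}

This paper concerns the finely holomorphic functions studied by Debiard and
Gaveau \cite{DG}, Fuglede \cite{F76}, \cite{F81} and Lyons \cite{L80}. They
are the modern form of Borel's monogenic functions. Their domains are open in
the fine topology of potential theory, and may have no interior points in the
usual sense. The definitions are recalled in Section 2.

Much of classical function theory extends to this setting; see the survey
\cite{F88}. For example, finely holomorphic functions have fine derivatives
of all orders, and on a fine domain they are determined by their Taylor series
at one point. We consider two classical characterizations of holomorphic
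functions whose fine versions have, as far as we know, remained open.

The first concerns harmonic morphisms, the maps which pull harmonic functions
back to harmonic functions. On a plane domain these are the holomorphic
functions and their conjugates. Indeed, if $f$ and $f^2$ are harmonic then
$\partial f\,\db f=0$, and one of the factors vanishes identically by the
identity theorem. Fuglede developed the theory of finely harmonic morphisms
in \cite{F76}. Finely holomorphic functions and their conjugates are examples,
and the problem is whether there are any others on plane fine domains. By
{\O}ksendal's work \cite{Ok} on maps which preserve Brownian paths, this
amounts to asking for a converse, on fine domains, to L\'evy's theorem on
conformal invariance. The relation between the two classes is the subject of
two papers of Pyrih, \cite{P94} and \cite{P99}, the second of which treats
finely locally injective morphisms. (We have not been able to consult these
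two papers, and we use nothing from them.)

The classical argument meets two obstacles. A finely harmonic function need
not be finely differentiable at every point (see \cite{DO}). Moreover, Lyons
\cite{L84} showed that a finely harmonic function on a fine domain can vanish
on a non-empty finely open set without vanishing identically. We show that
neither happens for morphisms. In Section 3 we prove that, if $f$ and $f^2$
are finely harmonic, then $f$ is H\"older continuous on a fine neighbourhood
of each point. In Section 4 we prove that, for every finely harmonic function
$f$ with this H\"older property, $\partial f$ exists everywhere and is finely
holomorphic. It follows that every finely harmonic morphism on a plane fine
domain is finely holomorphic or finely antiholomorphic
(Theorem~\ref{main}).

The second characterization is Goursat's theorem. The usual definition of fine
holomorphy asks for a fine complex derivative which is finely continuous; see,
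for example, \cite[Definition 1.5]{FGW}. In Section 5 we show that the
continuity of the derivative is automatic. For a finely continuous function
the derivative need only exist outside a set of $\sigma$-finite length
(Theorem~\ref{goursat}). On ordinary open sets this is a theorem of
Besicovitch \cite{Bes}.

Section 6 lists some questions which remain.

\section{Preliminary definitions and results}

Topological terms refer to the usual topology unless they are qualified by
`fine' or `finely'. We write $B(z,r)$ for an open disc, $\lambda B$ for the
disc with the same centre as $B$ and $\lambda$ times its radius, and $dA$ for
area measure. For a compact plane set $K$, $R(K)$ is the uniform closure on
$K$ of the rational functions with poles off $K$, and $H(K)$ is the uniform
closure of the complex-valued functions harmonic near $K$. We fix a radial
function $\rho\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$, and set
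$\rho_r(z)=r^{-2}\rho(z/r)$.

The \emph{fine topology} is the coarsest topology on $\C$ which makes all
subharmonic functions continuous. It is locally connected. A base of fine
neighbourhoods of a point $a$ is given by the sets $\{z\in B(a,r):s(z)>0\}$,
where $s$ is subharmonic on $B(a,r)$ and $s(a)=1$. Every fine neighbourhood
contains a compact one. A \emph{fine domain} is a non-empty, finely open,
finely connected set. The target of a finely continuous function always has
its usual topology. See \cite[Chapter 7]{AG} and \cite[Section 1]{FGW}.

\begin{definition}
Let $U$ be finely open. A bounded, finely continuous, real function $v$ on $U$
is \emph{finely subharmonic} if
\begin{equation}\label{submean}
v(z)\le\int v\,d\varepsilon_z^{\C\setminus W}\qquad(z\in W)
\end{equation}
for every bounded, finely open set $W$ with $\overline W\subseteq U$. Here
$\varepsilon_z^{\C\setminus W}$ is the balayage of the point mass at $z$ onto
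$\C\setminus W$. The property is finely local, and so extends to unbounded
real functions. We call $v$ \emph{finely superharmonic} if $-v$ is finely
subharmonic, and \emph{finely harmonic} if it is both. A complex function is
finely harmonic if its real and imaginary parts are.

A finely continuous function $f:U\to\C$ is a \emph{finely harmonic morphism}
if $h\circ f$ is finely harmonic on $f^{-1}(\Omega)$ whenever $h$ is harmonic
on an open set $\Omega\subseteq\C$.

The \emph{fine complex derivative} $f'(a)$ is the fine limit of
$(f(z)-f(a))/(z-a)$ as $z\to a$. We call $f$ \emph{finely holomorphic} if $f'$
exists everywhere on $U$ and is finely continuous, and \emph{finely
antiholomorphic} if $\overline f$ is finely holomorphic.
\end{definition}

We need the following known results. Part (a) is from \cite{F72}, part (b) is
the Brelot property (see \cite{F76}, \cite{F88}), part (c) is from \cite{F74},
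and parts (d) and (e) are in \cite{F81}. Most of them are also collected in
\cite[Section 2]{EEW} and \cite[Section 2]{EFW}.

\begin{proposition}\label{known}
Let $U$ be finely open and let $f:U\to\C$.
\begin{enumerate}
\item[(a)] Fine subharmonicity is preserved by sums and finite maxima. A
bounded function on an open set is finely subharmonic if and only if it is
subharmonic.
\item[(b)] If $f$ is finely continuous, then each point of $U$ has a compact
fine neighbourhood $K\subseteq U$ such that $f|_K$ is continuous.
\item[(c)] $f$ is finely harmonic if and only if each point of $U$ has a
compact fine neighbourhood $K\subseteq U$ with $f|_K\in H(K)$.
\item[(d)] $f$ is finely holomorphic if and only if each point of $U$ has a
compact fine neighbourhood $K\subseteq U$ with $f|_K\in R(K)$.
\item[(e)] If $U$ is a fine domain and $f$ is finely holomorphic and not
identically zero, then $f$ has at most countably many zeros.
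\end{enumerate}
\end{proposition}

For a compact set $S$, let $\cp S$ be its logarithmic capacity. For other sets
we take the supremum over compact subsets. We use these facts from
\cite[Chapter 5]{Ran}.
\begin{itemize}
\item A Borel set $E$ has area at most $\pi(\cp E)^2$.
\item A connected compact set $S$ has diameter at most $4\cp S$.
\item If $q$ is a monic polynomial of degree $n\ge1$, then
$\cp\{|q|\le c^n\}=c$.
\item If $S$ is compact and $\cp S<c$, then there is a monic polynomial $q$,
of some degree $n\ge1$, with $|q|<c^n$ on $S$.
\end{itemize}

All of the classes of functions in this paper are invariant under changes of
variable $z\mapsto\alpha z+\beta$, $\alpha\neq0$. We use this freedom in the
next lemma, which is a uniform version of the familiar fact that thin sets in
the plane are very small.

\begin{lemma}\label{barrier}
Let $V$ be a fine neighbourhood of $a$, and let $0<\varepsilon<1$. After such a
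change of variable, we have $a=0$ and there is a superharmonic function $t$ on
$B(0,4)$ with
\[
0\le t\le1,\qquad t(0)<\varepsilon,\qquad t=1\ \text{ on }B(0,4)\setminus V.
\]
The set $L=\{z:|z|\le1,\ t(z)\le\varepsilon\}$ is a compact fine neighbourhood
of $0$ contained in $V$. For $y\in L$, $0<r<1$ and $\varepsilon<\lambda\le1$,
\begin{equation}\label{thin}
\cp\big(B(y,r)\cap\{t\ge\lambda\}\big)\le r^{\lambda/\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Take $s$ subharmonic near $a$ with $s(a)=1$ and $\{s>0\}\subseteq V$. By upper
semicontinuity, $s<1+\varepsilon/2$ on a disc about $a$, which we may take to
be $B(0,4)$. Set $t=\min(1+\varepsilon/2-s,\,1)$. Since $t$ is lower
semicontinuous and finely continuous, only (\ref{thin}) needs proof.

Let $S$ be a compact subset of $B(y,r)\cap\{t\ge\lambda\}$ with $\cp S>0$.
Note that $y\notin S$ and $\cp S<1$. Let $\sigma$ be the equilibrium measure
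of $S$, and set
\[
g(z)=\frac{1}{\log\cp S}\int\log|z-w|\,d\sigma(w).
\]
Then $g$ is harmonic off $S$, $g\le1$ everywhere by Frostman's theorem, and
$g\le0$ on $\partial B(y,2)$. The minimum principle gives $t\ge\lambda g$ on
$B(y,2)\setminus S$. Hence
\[
\varepsilon\ge t(y)\ge\lambda g(y)\ge\lambda\,\frac{\log(1/r)}{\log(1/\cp S)},
\]
and so $\cp S\le r^{\lambda/\varepsilon}$.
\end{proof}

Taking $y=0$, $\lambda=1$ and $\varepsilon=1/2$ gives the following.

\begin{corollary}\label{area}
If $V$ is a fine neighbourhood of $a$, then $B(a,r)\setminus V$ has outer area
$O(r^4)$ as $r\to0$.
\end{corollary}

\section{H\"older continuity of finely harmonic morphisms}

\begin{definition}
A function $f$ on a finely open set $U$ is \emph{finely locally H\"older} if
each point of $U$ has a fine neighbourhood on which
$|f(z)-f(w)|\le C|z-w|^\alpha$. The constants $C$ and $\alpha\in(0,1]$ may
depend on the point.
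\end{definition}

Our aim in this section is to show that finely harmonic morphisms have this
property. The hypothesis on $f^2$ enters only through the first of two lemmas.

\begin{lemma}\label{logsub}
Suppose that $f$ and $f^2$ are finely harmonic on a finely open set $U$. Then
$\frac12\log(|f-c|^2+\delta^2)$ is finely subharmonic on $U$ for all $c\in\C$
and $\delta>0$.
\end{lemma}

\begin{proof}
The function $\varphi(w)=\frac12\log(|w-c|^2+\delta^2)$ is smooth, and
$\partial\db\varphi>0$. Set
\[
P_\zeta(w)=\varphi(\zeta)+2\partial\varphi(\zeta)(w-\zeta)
+\partial^2\varphi(\zeta)(w-\zeta)^2 .
\]
By Taylor's theorem,
$\varphi(w)=\re P_\zeta(w)+\partial\db\varphi(\zeta)|w-\zeta|^2+O(|w-\zeta|^3)$,
locally uniformly. So each point of $\C$ lies in a disc $D$ on which
$\varphi=\max_{\zeta\in D}\re P_\zeta$. On the finely open set $f^{-1}(D)$, the
function $\varphi\circ f$ is bounded and finely continuous, and it is the
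pointwise maximum of the bounded, finely harmonic functions
$\re P_\zeta\circ f$. It therefore satisfies (\ref{submean}) there.
\end{proof}

\begin{lemma}\label{sandwich}
Let $p\le q$ be bounded functions on a disc $B$, with $p$ subharmonic and $q$
superharmonic. Then there is a harmonic function $h$ on $B$ with
$p\le h\le q$. If $p\ge0$, then $\sup_{\frac12B}p\le9\inf_{\frac12B}q$.
\end{lemma}

\begin{proof}
Take $h$ to be the least harmonic majorant of $p$ (see
\cite[Section 3.6]{AG}). For the last part, apply Harnack's inequality to $h$.
\end{proof}

We now prove the H\"older estimate by induction over scales. At each scale we
approximate $f$ by a harmonic function, and then use Lemma~\ref{logsub} to
improve the approximation at points close to the complement of $U$. Both steps
use a standard device for extending finely subharmonic functions to a disc;
see, for example, the proof of \cite[Theorem 2.4]{EFW}.

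\begin{theorem}\label{holder}
Suppose that $f$ and $f^2$ are finely harmonic on a finely open set $U$. Then
$f$ is finely locally H\"older.
\end{theorem}

\begin{proof}
Fix $a\in U$. Subtracting $f(a)$ and shrinking $U$, we may assume that
$|f|<1/2$ on $U$. Let $V\subseteq U$ be a compact fine neighbourhood of $a$.
Set
\[
j=20,\qquad \varepsilon=e^{-j}/j,
\]
and take $t$ and $L$ from Lemma~\ref{barrier}. We show that $f$ is H\"older
continuous on $L$ with exponent $1/4$.

Fix $y\in L$. For real $k\ge0$, set $B_k=B(y,e^{-k})$, and let $m(k)$ be the
minimum of $t$ on $\overline{B_k}$. Then $m$ is non-decreasing and
$0\le m\le\varepsilon$. By the three circles theorem for the subharmonic
function $-t$, $m$ is concave. Hence
\begin{equation}\label{concave}
k\big(m(k+j)-m(k)\big)\le j\big(m(k)-m(0)\big)\le j\varepsilon=e^{-j}.
\end{equation}
For $k\ge2$, set
\[
t_k=k\,(t-m(k))\quad\text{on }B_k .
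\]
This function is bounded, non-negative and superharmonic, and
\begin{equation}\label{offV}
t_k\ge 3k/4\ge 3/2\quad\text{on }B_k\setminus V .
\end{equation}
By (\ref{concave}),
\begin{equation}\label{compare}
\min_{\overline{B_{k+j}}}t_k\le e^{-j},\qquad\text{and}\qquad
t_k\le t_{k+j}+e^{-j}\ \text{ on }B_{k+j}.
\end{equation}

Call a number $R>0$ \emph{$k$-admissible} if there is $c$ with $|c|\le1/2$ and
\[
|f-c|\le R\,e^{t_k}\quad\text{on }U\cap B_k .
\]
Let $k\ge2$, and let $R$ be $k$-admissible, with constant $c$. We claim that
\begin{equation}\label{step}
3960\,e^{-j}R+18\,e^{-k/2}\quad\text{is $(k+j)$-admissible.}
\end{equation}

\emph{Step 1: harmonic approximation.} The finely open sets
$W_1=\{t_k<3/2\}$ and $W_2=\{t_k>1\}$ cover $B_k$, and $W_1\subseteq V$ by
(\ref{offV}). Let $g$ be the real or the imaginary part of $(f-c)/(5R)$. Since
$e^{3/2}<5$, we have $|g|\le1$ on $W_1$. Define
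\[
p=\begin{cases}\max(g-2t_k,\,-1)&\text{on }W_1,\\ -1&\text{on }W_2,\end{cases}
\qquad
q=\begin{cases}\min(g+2t_k,\,1)&\text{on }W_1,\\ 1&\text{on }W_2.\end{cases}
\]
The definitions agree on $W_1\cap W_2$, and $-1\le p\le q\le1$. Fine
subharmonicity is finely local, so Proposition~\ref{known}(a) shows that $p$
is subharmonic and $q$ is superharmonic on $B_k$. Lemma~\ref{sandwich} gives a
harmonic function $h$ on $B_k$ with $|h|\le1$ and
\[
|g-h|\le2t_k\quad\text{on }W_1 .
\]
By the Poisson formula, $|h-h(y)|\le4e^{1-j}$ on $B_{k+j-1}$.

Let $h_1$ and $h_2$ be the functions obtained from the real and imaginary
parts, and set $c'=c+5R(h_1(y)+ih_2(y))$. On $W_1\cap B_{k+j-1}$ we have
$|f-c'|\le10R(2t_k+4e^{1-j})$. At the other points of $U\cap B_{k+j-1}$ we have
$t_k\ge3/2$ and $|f-c'|\le11Re^{t_k}$. In both cases,
\begin{equation}\label{approx}
|f-c'|\,e^{-t_k}\le110R\,(t_k+e^{-j})\quad\text{on }U\cap B_{k+j-1}.
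\end{equation}
Replacing $c'$ by the nearest point of $\overline{B(0,1/2)}$ does not increase
$|f-c'|$. So we may assume that $|c'|\le1/2$, and then $|f-c'|\le1$ on $U$.

\emph{Step 2: improving the estimate.} For $0<\delta\le1$, define
\[
v_\delta=\begin{cases}
\max\big(\frac12\log(|f-c'|^2+\delta^2)-t_k,\ -k/2\big)&\text{on }U\cap B_k,\\
-k/2&\text{on }B_k\setminus V.\end{cases}
\]
The definitions agree on the overlap, by (\ref{offV}) and the inequality
$\frac12\log2\le k/4$. By Lemma~\ref{logsub} and Proposition~\ref{known}(a),
$v_\delta$ is subharmonic on $B_k$, and hence so is $\exp v_\delta$. As
$\delta\to0$, the functions $\exp v_\delta$ converge uniformly to a subharmonic
function $P$. It equals $\max(|f-c'|e^{-t_k},e^{-k/2})$ on $U\cap B_k$ and
$e^{-k/2}$ elsewhere. By (\ref{approx}),
\[
0\le P\le110R\,(t_k+e^{-j})+e^{-k/2}\quad\text{on }B_{k+j-1}.
\]
The right-hand side is superharmonic, and
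$\overline{B_{k+j}}\subseteq\frac12B_{k+j-1}$. So Lemma~\ref{sandwich} and the
first part of (\ref{compare}) give
\[
P\le9\,(220\,e^{-j}R+e^{-k/2})\quad\text{on }B_{k+j}.
\]
By the second part of (\ref{compare}),
$|f-c'|\le Pe^{t_k}\le2Pe^{t_{k+j}}$ on $U\cap B_{k+j}$. This proves
(\ref{step}).

\emph{Step 3: iteration.} Set $C_0=36e^{j/2}$. For $2\le k\le2+j$, the number
$C_0e^{-k/2}$ exceeds $1$, and so is $k$-admissible with $c=0$. Since
$3960e^{-j}\le\frac12e^{-j/2}$, we have
\[
3960\,e^{-j}\,C_0e^{-k/2}+18\,e^{-k/2}\le C_0e^{-(k+j)/2}.
\]
By (\ref{step}) and induction, $C_0e^{-k/2}$ is $k$-admissible for all
$k\ge2$.

Now let $z\in L$ with $0<|z-y|\le e^{-3}$, and define $k\ge2$ by
$e^{-k}=e|z-y|$. Both $y$ and $z$ lie in $U\cap B_k$, and
$t_k\le k\varepsilon\le k/4$ at both points. Thus
\[
|f(z)-f(y)|\le2C_0e^{-k/4}=2e^{1/4}C_0\,|z-y|^{1/4}.
\]
The constant does not depend on $y$, and $f$ is bounded, so the result follows.
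\end{proof}

\section{Smoothness and the classification of morphisms}

We next show that finely locally H\"older, finely harmonic functions are
smooth. The principle is that of Carleson's theorem \cite{Car} on removable
sets for H\"older continuous harmonic functions: a small set can carry little
of the Laplacian of such a function. We need a quantitative form in terms of
capacity.

\begin{lemma}\label{charge}
Let $K$ be compact and let $0<\alpha\le1$. Suppose that $F:\C\to\C$ satisfies
$|F(z)-F(w)|\le|z-w|^\alpha$ and $F|_K\in H(K)$. Let $B$ be a disc of radius
$r$, and let $\psi\in C_c^\infty(B)$ satisfy $|\psi|\le1$,
$|\nabla\psi|\le r^{-1}$ and $|\Delta\psi|\le r^{-2}$. Then
\[
\Big|\int F\,\Delta\psi\,dA\Big|\le C\,\big(\cp(B\setminus K)\big)^\alpha,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $c>\cp(B\setminus K)$ and $\delta>0$. There is a function harmonic near $K$
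which differs from $F$ by less than $\delta$ on a neighbourhood of $K$. Joining
it to $F$ with a cut-off function, we obtain a continuous function $h$ on $\C$
which is harmonic near $K$ and satisfies $|h-F|\le\delta$ everywhere.

The set $S=\supp\psi\cap\supp\Delta h$ is a compact subset of $B\setminus K$.
Choose a monic polynomial $q$, of degree $n\ge1$, with $|q|<c^n$ on $S$, and
set
\[
p=\tfrac1n\log|q|-\log c .
\]
Fix a smooth function $\theta$ with $0\le\theta\le1$, $\theta=1$ on
$[-\infty,0]$ and $\theta=0$ on $[1,\infty)$. Then $\chi=\theta\circ p$ is
smooth, has compact support, and equals $1$ near $S$. The support of
$\psi(1-\chi)$ misses that of $\Delta h$, so
\[
\int h\,\Delta\psi\,dA=\int h\,\Delta(\psi\chi)\,dA .
\]

The substitution $w=q(z)$ gives
\[
\int_{\{0<p<1\}}|\nabla p|^2\,dA
=\frac1{n^2}\int_{\{0<p<1\}}\Big|\frac{q'}q\Big|^2dA
=\frac1n\int_{\{c^n<|w|<(ec)^n\}}\frac{dA(w)}{|w|^2}=2\pi .
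\]
On $\{0<p<1\}$ we have $\nabla\chi=\theta'(p)\nabla p$ and
$\Delta\chi=\theta''(p)|\nabla p|^2$, and both vanish elsewhere. Hence
\[
\|\Delta(\psi\chi)\|_1\le\|\Delta\psi\|_1
+2\|\nabla\psi\|_2\|\nabla\chi\|_2+\|\Delta\chi\|_1\le C_1,
\]
where $C_1$ is an absolute constant.

The open set $\{p<2\}$ has finitely many components $\Omega_i$. Since
$\cp\{p\le2\}=e^2c$, each has diameter at most $4e^2c$. The restriction of
$\psi\chi$ to $\Omega_i$ has compact support in $\Omega_i$, so
$\int_{\Omega_i}\Delta(\psi\chi)\,dA=0$. Choosing $z_i\in\Omega_i$, we obtain
\[
\Big|\int h\,\Delta\psi\,dA\Big|
=\Big|\sum_i\int_{\Omega_i}\big(h-F(z_i)\big)\Delta(\psi\chi)\,dA\Big|
\le C_1\big(\delta+(4e^2c)^\alpha\big).
\]
Also $|\int(F-h)\Delta\psi\,dA|\le\pi\delta$. Now let $\delta\to0$ and
$c\to\cp(B\setminus K)$.
\end{proof}

We say that $f$ has a \emph{fine differential} at $a$ if there are numbers
$\partial f(a)$ and $\db f(a)$ such that
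\[
f(z)=f(a)+\partial f(a)(z-a)+\db f(a)\overline{(z-a)}+o(|z-a|)
\]
as $z\to a$ finely. These numbers are unique because, by
Corollary~\ref{area}, every fine neighbourhood of $a$ meets every open sector
with vertex $a$. The usual product rule holds. The fine complex derivative
$f'(a)$ exists exactly when $f$ has a fine differential at $a$ with
$\db f(a)=0$, and then $f'(a)=\partial f(a)$.

\begin{theorem}\label{smooth}
Let $f$ be finely harmonic and finely locally H\"older on a finely open set
$U$. Then each point of $U$ has a compact fine neighbourhood $L$ for which
there is $G\in C^2(\C)$ with $G=f$ and $\Delta G=0$ on $L$. Consequently $f$
has a fine differential everywhere, and $\partial f$ and $\partial\overline f$
are finely holomorphic on $U$.
\end{theorem}

\begin{proof}
By Proposition~\ref{known}(c), the given point has a compact fine neighbourhood
$K$ such that $f|_K$ belongs to $H(K)$ and is H\"older continuous, with
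exponent $\alpha$ say. Apply Lemma~\ref{barrier} with $V=K$ and
$\varepsilon=\alpha/3$ to obtain $L$. Extend $f|_K$ to a function $F$ on $\C$
which is H\"older continuous with the same exponent.

Suppose that $\dist(z,L)\le r\le1/4$. By (\ref{thin}),
$\cp(B(z,r)\setminus K)\le(2r)^{3/\alpha}$. So, for each
$\phi\in C_c^\infty(B(0,1))$, Lemma~\ref{charge} gives
\begin{equation}\label{flat}
\Big|\int F(w)\,\Delta_w\Big[\phi\Big(\frac{z-w}r\Big)\Big]\,dA(w)\Big|
\le C_\phi\,r^3,
\end{equation}
with $C_\phi$ independent of $z$ and $r$.

Set $F_r=F*\rho_r$. The function $\rho_{1/2}-\rho$ is radial and has integral
zero, so its logarithmic potential has compact support in $B(0,1)$. Thus
$\rho_{1/2}-\rho=\Delta\psi$ for some $\psi\in C_c^\infty(B(0,1))$, and
$\rho_{r/2}-\rho_r=\Delta[\psi(\cdot/r)]$. Apply (\ref{flat}) with
$\phi=D^\beta\psi$ for $|\beta|\le2$, and with $\phi=\rho$. Whenever
$\dist(z,L)\le r\le1/4$, we obtain
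\begin{equation}\label{mollify}
|D^\beta(F_{r/2}-F_r)(z)|\le Cr^{3-|\beta|},\qquad|\Delta F_r(z)|\le Cr .
\end{equation}

Let $r_i=2^{-i}$ for $i\ge2$. Choose smooth functions $\eta_i$ which equal $1$
near $L$, are supported within distance $r_i$ of $L$, and satisfy
$|D^\beta\eta_i|\le Cr_i^{-|\beta|}$ for $|\beta|\le2$. Set
\[
G=F_{r_2}+\sum_{i=2}^\infty\eta_i\,(F_{r_{i+1}}-F_{r_i}).
\]
By (\ref{mollify}), the $i$th term has $C^2$ norm $O(r_i)$, and so
$G\in C^2(\C)$. The partial sum up to $i=N$ equals $F_{r_{N+1}}$ near $L$.
Hence $G=F=f$ on $L$ and, by (\ref{mollify}), $\Delta G=0$ on $L$.

On the fine interior of $L$, $f$ has a fine differential and
$\partial f=\partial G$. The function $\partial G$ is of class $C^1$, and
$\db\partial G=\frac14\Delta G=0$ on $L$. So on the fine interior of $L$ the
function $\partial f$ has the continuous fine complex derivative
$\partial^2G$. Thus $\partial f$ is finely holomorphic on $U$. The same
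argument applies to $\overline f$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $U\subseteq\C$ be a fine domain and let $f:U\to\C$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $f$ is a finely harmonic morphism.
\item[(ii)] $f$ and $f^2$ are finely harmonic.
\item[(iii)] $f$ is finely holomorphic or finely antiholomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (i) implies (ii), compose $f$ with the real and imaginary parts of
$w$ and $w^2$.

It is known that (iii) implies (i). Indeed, suppose that rational functions
$q_n$ converge uniformly to $f$ on a compact fine neighbourhood $K$, and that
$h$ is harmonic near $f(K)$. Then $h\circ q_n\to h\circ f$ uniformly on $K$. So
parts (c) and (d) of Proposition~\ref{known} give the implication for finely
holomorphic $f$, and conjugation gives the other case.

Now assume (ii). By Theorem~\ref{holder}, $f$ is finely locally H\"older, and
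hence so is $f^2$. By Theorem~\ref{smooth}, the functions $\partial f$,
$\partial\overline f$ and $\partial(f^2)=2f\,\partial f$ are finely holomorphic.
Therefore, at every point of $U$,
\[
0=\db(f\,\partial f)=\db f\,\partial f+f\,\db(\partial f)=\db f\,\partial f .
\]
Since $\partial\overline f$ is the conjugate of $\db f$, each point of $U$ is a
zero of $\partial f$ or of $\partial\overline f$. The set $U$ is uncountable,
by Corollary~\ref{area}, so one of these functions vanishes identically by
Proposition~\ref{known}(e). If $\partial\overline f\equiv0$, then $f$ has the
finely continuous fine complex derivative $\partial f$, and is finely
holomorphic. If $\partial f\equiv0$, then $\overline f$ is finely holomorphic
in the same way.
\end{proof}

Debiard and Gaveau \cite{DG} showed that $H(K)$ consists of the continuous
functions on $K$ which are finely harmonic on the fine interior of $K$. So we
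can identify the functions in $H(K)$ whose squares are also in $H(K)$.

\begin{corollary}
Let $f$ be continuous on a compact plane set $K$. Then $f$ and $f^2$ both
belong to $H(K)$ if and only if $f$ is finely holomorphic or finely
antiholomorphic on each fine component of the fine interior of $K$.
\end{corollary}

Theorem~\ref{smooth} also gives a unique continuation theorem. The example of
Lyons \cite{L84} shows that the H\"older condition cannot be dropped from it,
and hence cannot be dropped from Theorem~\ref{smooth}.

\begin{corollary}\label{unique}
Let $f$ be finely harmonic and finely locally H\"older on a fine domain. If $f$
vanishes on a non-empty finely open set, then $f\equiv0$.
\end{corollary}

\begin{proof}
The finely holomorphic function $\partial\overline f$ has uncountably many
zeros, and so vanishes identically. Thus $f$ is finely holomorphic, and it too
has uncountably many zeros.
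\end{proof}

\section{Goursat's theorem for the fine topology}

A finely open set need not contain any disc, so the usual subdivision proof of
Goursat's theorem is not available. Instead we multiply by a Sobolev cut-off
function, and pass from the pointwise derivative to a derivative defined by
integration. The exceptional set is handled as in Besicovitch's theorem
\cite{Bes}, and the partition of unity is a Lipschitz version of that of
Harvey and Polking \cite{HP}. By length we mean one-dimensional Hausdorff
outer measure $\mathcal H^1$.

\begin{lemma}\label{product}
Let $U$ be finely open, and suppose that $f:U\to\C$ has a fine complex
derivative at each point of $U\setminus Z$, where $Z$ has $\sigma$-finite
length. Let $K\subseteq U$ be compact, and suppose that $F\in C_c(\C)$ agrees
with $f$ on $K$. Let $u\in W^{1,2}(\C)$ satisfy $|u|\le1$ and vanish off $K$.
Then $\db(Fu)=F\,\db u$ in the sense of distributions.
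\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(\C)$. We must show that $I=\int F\,\db(u\psi)\,dA$ is
zero. Let $\delta>0$. We cover $K$ by discs $B$ of two kinds, all of radius
less than $1$. To each we attach an analytic polynomial $\ell$ with
$|F-\ell|\le\delta$ on $6B$.

For $z\in K\setminus Z$, take $\ell(w)=f(z)+f'(z)(w-z)$. The inequality
$|f(w)-\ell(w)|\le\delta|w-z|$ holds on a fine neighbourhood of $z$. By
Corollary~\ref{area}, for all small $r$ we have $|F-\ell|\le\delta$ on
$B(z,6r)$ and
\begin{equation}\label{first}
\int_{K\cap B(z,6r)}|F-\ell|\,dA\le4\delta\,(6r)^3 .
\end{equation}
We choose one such disc $B(z,r)$ for each $z$. These are the discs of the first
kind.

Write $Z=\bigcup_{m\ge1}Z_m$, where $\mathcal H^1(Z_m)<\infty$, and let
$\omega$ be the modulus of continuity of $F$. Cover $Z_m$ by countably many
discs $B(z,r)$ whose radii have sum at most $\mathcal H^1(Z_m)+1$ and are so
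small that $\omega(6r)(\mathcal H^1(Z_m)+1)\le2^{-m}\delta$. For such a disc,
take $\ell$ to be the constant $F(z)$. Summing over all of these discs, which
form the second kind, we have
\begin{equation}\label{second}
\sum r\,\omega(6r)\le\delta .
\end{equation}

By compactness and the finite Vitali covering lemma, we can select pairwise
disjoint discs $D_1,\dots,D_N$ from our family such that the discs $3D_i$
cover $K$. Order them so that their radii satisfy $r_1\ge\dots\ge r_N$, and let
$\ell_i$ be the attached polynomials. Choose $\eta_i:\C\to[0,1]$, with
Lipschitz constant $1/(3r_i)$, equal to $1$ on $3D_i$ and to $0$ off $6D_i$.
Set
\[
\varphi_i=\max(0,\eta_1,\dots,\eta_i)-\max(0,\eta_1,\dots,\eta_{i-1}).
\]
Then $0\le\varphi_i\le\eta_i$, and $\varphi_i$ has Lipschitz constant at most
$1/r_i$. Also $\sum\varphi_i\le1$, with equality on $K$.

Each function $u\psi\varphi_i$ belongs to $W^{1,2}(\C)$ and has compact
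support, so $\int\ell_i\,\db(u\psi\varphi_i)\,dA=0$. Hence
\begin{align*}
|I|&=\Big|\sum_i\int(F-\ell_i)
\big(u\,\db(\psi\varphi_i)+\psi\varphi_i\,\db u\big)\,dA\Big|\\
&\le C_\psi\sum_i\frac1{r_i}\int_{K\cap6D_i}|F-\ell_i|\,dA
+\delta\,\|\psi\|_\infty\|\db u\|_1 .
\end{align*}
By (\ref{first}), a disc of the first kind contributes at most
$864\,\delta r_i^2$ to the last sum. These discs are disjoint and lie within
distance $1$ of $K$, so their total contribution is at most $C_K\delta$. By
(\ref{second}), the discs of the second kind contribute at most $36\pi\delta$.
Since $\delta$ was arbitrary, $I=0$.
\end{proof}

\begin{theorem}\label{goursat}
Let $f$ be finely continuous on a finely open set $U\subseteq\C$. Suppose that
$f$ has a fine complex derivative at every point of $U$ outside a set of
$\sigma$-finite length. Then $f$ is finely holomorphic on $U$.
\end{theorem}

\begin{proof}
Fix $a\in U$. By Proposition~\ref{known}(b) and the Tietze extension theorem,
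there are a compact fine neighbourhood $K\subseteq U$ of $a$ and a function
$F\in C_c(\C)$ with $F=f$ on $K$. Take $t$ and $L$ from Lemma~\ref{barrier},
with $V=K$ and $\varepsilon=1/6$. By Proposition~\ref{known}(d), it is enough to
show that $f|_L\in R(L)$.

Choose $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on
$B(0,2)$. Set $u=\chi\min(1,\,2-2t)$, extended by zero. Bounded superharmonic
functions are locally in $W^{1,2}$, so $u\in W^{1,2}(\C)$. Also $0\le u\le1$,
and $u=0$ off $K$. By Lemma~\ref{product}, the function $v=Fu$ satisfies
\[
\db v=F\,\db u\in L^2(\C).
\]
On $B(0,2)\cap\{t<1/2\}$ we have $u=1$. So on this set $v=F$, and $\db v=0$
almost everywhere.

Let $y\in L$ and $0<r<1$. By (\ref{thin}), the set $B(y,r)\cap\{t\ge1/2\}$ has
area at most $\pi r^6$. Set $v_r=v*\rho_r$, and let $\omega$ be the modulus of
continuity of $F$. Then
\[
|v_r(y)-f(y)|\le\omega(r)+Cr^4
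\]
and, by the Cauchy--Schwarz inequality,
\[
|\db v_r(y)|\le\|\rho\|_\infty\,r^{-2}\,\|\db v\|_2\,(\pi r^6)^{1/2}\le Cr,
\]
where $C>0$ is independent of $y$ and $r$. Choose an open set $\Omega$ with
$L\subseteq\Omega\subseteq B(0,2)$ on which $|\db v_r|\le2Cr$. The function
\[
v_r(z)-\frac1\pi\int_\Omega\frac{\db v_r(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is holomorphic on $\Omega$, so its restriction to $L$ is in $R(L)$ by Runge's
theorem. The integral is $O(r)$, uniformly in $z$. Letting $r\to0$, we obtain
$f|_L\in R(L)$.
\end{proof}

A function is finely continuous wherever it has a fine complex derivative, so
we have the following special case.

\begin{corollary}
A function which has a fine complex derivative at every point of a finely open
plane set is finely holomorphic there.
\end{corollary}

\section{Open problems}

Our methods leave the following questions unanswered.

\medskip
1. Let $f$ be a finely harmonic morphism from a fine domain in $\mathbb R^n$ to
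$\mathbb R^m$, where $n\ge3$ and $m\ge2$. Must $f$ have a fine differential at
every point?

The estimates (\ref{thin}) and (\ref{concave}) depend on the logarithmic
kernel, so our proof is confined to the plane.

\medskip
2. Which moduli of continuity can replace the H\"older condition in
Corollary~\ref{unique}?

\medskip
3. Is there a fine version of the Looman--Menchoff theorem, in which the fine
complex derivative in Theorem~\ref{goursat} is replaced by fine partial
derivatives satisfying the Cauchy--Riemann equations at every point?

\end{document}
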